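\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\tu}{\tilde u}

\title[The stochastic thin-film equation for all mobility exponents]{Solutions to the stochastic thin-film equation for all mobility exponents $n\in(0,\infty)$}
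\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global, non-negative martingale solutions to the one-dimensional stochastic thin-film equation with colored Stratonovich noise for every mobility exponent $n>0$. The literature covers $n\in[2,4)$, and $n<6$ if a repulsive interface potential is added. For all $n\ge2$ our solutions obey the energy estimate, and for all $n\ge\frac72$ a positive initial value gives rise to a unique, positive solution. For $n<2$ we obtain very weak solutions, also from compactly supported droplets. If $n\le1$, we assume that the intensity of the noise vanishes nowhere. The proof rests on two functionals. For $n\ge6$ the energy production by the noise is too large for a Gronwall argument, and we replace the energy by a soft maximum of its Moreau--Yosida approximations. For $n\le1$ the Stratonovich correction is singular at $0$, and a two-point functional shows that the noise itself makes it integrable.
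\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the results}

The height $u\ge0$ of a thin liquid film that moves under surface tension and thermal fluctuations is modeled by the stochastic thin-film equation
\begin{equation}\label{STFE}
\partial_t u=-\partial_x(u^n\partial_x^3u)+\partial_x(u^{n/2}\mathcal W),
\end{equation}
see \cite{DMS,GMR}. Here $\mathcal W$ is a Gaussian field which is white in time. The mobility exponent $n>0$ encodes the friction at the substrate: $n=3$ stands for no slip, $n=2$ for Navier slip and $n=1$ for the flow in a Hele-Shaw cell. Without noise, global non-negative solutions exist for every $n>0$ \cite{BF,BBD,BP}. The aim of this article is to reach the same range of exponents for the Stratonovich interpretation of \eqref{STFE} with spatially colored noise.

The first existence result is due to Fischer and Gr\"un \cite{FG}, who treat $n=2$ with It\^o noise and a singular interface potential. Gess and Gnann \cite{GG} dispensed with the potential by passing to Stratonovich noise, still for $n=2$. Nonlinear noise was first handled by Dareiotis, Gess, Gnann and Gr\"un \cite{DGGG} for $n\in[\frac83,4)$. Sauerbrey \cite{S} closed the remaining gap by an argument for $n\in(2,3)$, in which the dissipation of the $\log$-entropy pays for the energy produced by the noise. That result is our point of departure. Very weak solutions with non-fully supported initial values exist for $n\in(2,3)$ by \cite{DGGS,S}. In the same range, Gr\"un and Klein \cite{GK} obtain energy-dissipating solutions from such data after enlarging the Stratonovich correction. Agresti and Sauerbrey \cite{AS} prove local well-posedness for positive data, and global well-posedness for $n\in[0,6)$ in the presence of a sufficiently repulsive potential.

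Thus the available results on \eqref{STFE} itself cover $n\in[2,4)$, and the range $n\ge6$ is not covered even with a potential. We treat all $n\in(0,\infty)$. Most of the work goes into the ranges $n\le1$ and $n\ge6$.

\subsection{Relevant a-priori estimates}\label{SS_apriori}
From now on, subscripts $x$ denote derivatives. For positive solutions, It\^o's formula gives, up to martingale increments, the \emph{energy inequality}
\begin{equation}\label{formalE}
d\,\frac12\int u_x^2\,dx\le\Bigl(-\int u^nu_{xxx}^2\,dx+C\int(u^{n-4}u_x^4+u^n)\,dx\Bigr)dt.
\end{equation}
Set
\[
G_\alpha(r)=\int_1^r\int_1^{r'}s^{\alpha-1}\,ds\,dr',
\]
so that $G_{-1}(r)=r-1-\log r$. If $b=\alpha+n-1\in(-\frac12,1)$, one also has the \emph{$\alpha$-entropy inequality}
\begin{equation}\label{formalS}
d\int G_\alpha(u)\,dx\le\Bigl(-c\int u^b(u_{xx}^2+u^{-2}u_x^4)\,dx+C\int u^b\,dx\Bigr)dt,
\end{equation}
with a logarithmic correction for $b=0$, see \cite{BBD,DGGS}.

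These inequalities leave two obstacles. Firstly, the energy production in \eqref{formalE} exceeds the dissipation in \eqref{formalS} by a factor $\|u\|_{L^\infty}^{n-2-b}$. At fixed mass, $\|u\|_{L^\infty}^3$ can be as large as the energy. Since $b<1$, this factor is superlinear in the energy once $n\ge6$. Secondly, the Stratonovich correction behaves like $\partial_x^2(u^{n-1})$, or like $\partial_x^2\log u$ if $n=1$. For $n\le1$ neither inequality shows that this term defines a distribution.

\subsection{Results}
We work on the torus $\TT$ of unit length, fix $T\in(0,\infty)$ and use the noise of \cite{DGGG,S}. Let $e_0=1$, let $e_k=\sqrt2\cos(2\pi kx)$ for $k\ge1$ and $e_k=\sqrt2\sin(2\pi kx)$ for $k\le-1$. We put $\sigma_k=\lambda_ke_k$ and $q=\sum_k\sigma_k^2$, and assume throughout that
\begin{equation}\label{noise}
\sum_{k\in\ZZ}\lambda_k^2k^4<\infty.
\end{equation}
Let $(\beta^{(k)})_{k\in\ZZ}$ be independent Brownian motions on a stochastic basis $(\Omega,\mathfrak A,\mathfrak F,\PP)$. All filtrations satisfy the usual conditions. With $F_0(r)=r^{n/2}$, the It\^o form of the Stratonovich equation reads
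\begin{equation}\label{Ito}
du=-\partial_x(u^nu_{xxx})\,dt+\frac12\sum_k\partial_x\bigl(\sigma_kF_0'(u)\partial_x(\sigma_kF_0(u))\bigr)\,dt+\sum_k\partial_x(\sigma_kF_0(u))\,d\beta^{(k)}.
\end{equation}
The initial value $u_0$ is always a non-negative, $\mathfrak F_0$-measurable, $H^1(\TT)$-valued random variable. For $n\ge2$ we use the solution concept of \cite{DGGG,S}.

\begin{defi}\label{def_weak}
A \emph{weak martingale solution} to \eqref{Ito} consists of a stochastic basis $(\tilde\Omega,\tilde{\mathfrak A},\tilde{\mathfrak F},\tilde\PP)$, independent $\tilde{\mathfrak F}$-Brownian motions $\tilde\beta^{(k)}$ and an adapted, non-negative, weakly continuous $H^1(\TT)$-valued process $\tu$ such that
\begin{enumerate}[label=(\roman*)]
\item $\tu(0)$ has the law of $u_0$, and $\tilde\EE\sup_{t\le T}\|\tu(t)\|_{H^1}^2<\infty$;
\item $\tu_{xxx}$ exists weakly on $\{\tu(t)>0\}$ for almost all $(\tilde\omega,t)$, and $\tilde\EE\int_0^T\int_{\{\tu>0\}}\tu^n\tu_{xxx}^2\,dx\,dt<\infty$;
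\item for each $\vp\in C^\infty(\TT)$, almost surely for all $t\in[0,T]$,
\begin{align*}
\langle\tu(t)-\tu(0),\vp\rangle={}&\int_0^t\!\int_{\{\tu>0\}}\tu^n\tu_{xxx}\vp_x\,dx\,ds-\frac12\sum_k\int_0^t\langle\sigma_kF_0'(\tu)\partial_x(\sigma_kF_0(\tu)),\vp_x\rangle\,ds\\
&-\sum_k\int_0^t\langle\sigma_k\tu^{n/2},\vp_x\rangle\,d\tilde\beta^{(k)}.
\end{align*}
\end{enumerate}
\end{defi}

For $n<2$ we use the very weak solutions of \cite{DGGS}, with one more integration by parts in the correction term. Let $P_0(r)=\frac{n^2}4\int_1^rs^{n-2}\,ds$.

\begin{defi}\label{def_vweak}
A \emph{very weak martingale solution} to \eqref{Ito} consists of a stochastic basis and Brownian motions as above and an adapted, vaguely continuous process $\tu$ with values in the non-negative measures on $\TT$ such that
\begin{enumerate}[label=(\roman*)]
\item $\tu(0)$ has the law of $u_0$;
\item almost surely $\tu\in L^1(0,T;W^{1,1}(\TT))$, and $P_0(\tu)$, $\tu^{n-1}$, $\tu^n$ and $\mathbf 1_{\{\tu>0\}}\tu^{n+1-j}\tu_x^j$, $j=1,2,3$, belong to $L^1([0,T]\times\TT)$;
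\item for each $\vp\in C^\infty(\TT)$, almost surely for all $t\in[0,T]$,
\begin{align*}
\langle\tu(t)-\tu(0),\vp\rangle={}&\int_0^t\!\int_{\{\tu>0\}}\Bigl(\tfrac{n(n-1)}2\tu^{n-2}\tu_x^3\vp_x+\tfrac{3n}2\tu^{n-1}\tu_x^2\vp_{xx}+\tu^n\tu_x\vp_{xxx}\Bigr)dx\,ds\\
&+\int_0^t\!\int_\TT\Bigl(\tfrac12P_0(\tu)(q\vp_x)_x-\tfrac n8\tu^{n-1}q_x\vp_x\Bigr)dx\,ds\\
&-\sum_k\int_0^t\langle\sigma_k\tu^{n/2},\vp_x\rangle\,d\tilde\beta^{(k)}.
\end{align*}
\end{enumerate}
\end{defi}

\begin{thm}\label{thm_main}
Let $n\in(0,\infty)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $n\ge2$, let $\alpha\in[1-n,2-n)$ with $\alpha\le-1$, and set
\[
\Theta=1+\|\partial_xu_0\|_{L^2}^2+\Bigl(\int_\TT u_0\,dx\Bigr)^n+\int_\TT G_\alpha(u_0)\,dx.
\]
There is $\nu=\nu(n,\alpha)\ge1$, with $\nu=1$ if $\alpha=-1$, such that the following holds. If $\EE\,\Theta^{\nu p}<\infty$ for some $p\ge1$, then \eqref{Ito} has a weak martingale solution. It is positive almost everywhere, and
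\begin{equation}\label{main_est}
\tilde\EE\biggl[\sup_{t\le T}\Bigl(\int_\TT\bigl(\tu_x^2+G_\alpha(\tu)\bigr)dx\Bigr)^p+\Bigl(\int_0^T\!\!\int_{\{\tu>0\}}\tu^n\tu_{xxx}^2\,dx\,dt\Bigr)^p\biggr]\lesssim\EE\,\Theta^{\nu p}.
\end{equation}
\item Let $n<2$. If $n\le1$, assume that $q>0$ on $\TT$ and that $u_0\not\equiv0$ almost surely. Then \eqref{Ito} has a very weak martingale solution. Almost surely,
\begin{equation}\label{main_diss}
\int_0^T\!\!\int_{\{\tu>0\}}\tu^b(\tu_{xx}^2+\tu^{-2}\tu_x^4)\,dx\,dt<\infty,
\end{equation}
where $b=\frac12$ if $n>1$ and $b=\frac{n-1}3$ if $n\le1$. If $n\le1$, there is moreover $\gamma=\gamma(n,\sigma)>0$ such that $\tu^{n-1-\gamma}\in L^1([0,T]\times\TT)$ almost surely.
\end{enumerate}
\end{thm}

For $n\in(2,3)$ and $\alpha=-1$, part (a) gives the solutions and the energy--$\log$-entropy estimate of \cite[Theorem 1.2]{S} under weaker moment assumptions. The condition $q>0$ holds as soon as $\lambda_k\lambda_{-k}\ne0$ for one $k\in\ZZ$, and hence for every non-zero spatially homogeneous noise. By part (b), for $n\le1$ any droplet produces a solution that is positive almost everywhere in $[0,T]\times\TT$. This is an effect of the noise, since the deterministic equation has finite speed of propagation \cite{B}.

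For large exponents we also obtain uniqueness. Let $H^1_+=\{u\in H^1(\TT):\min u>0\}$.

\begin{thm}\label{thm_wp}
Let $n\in[\frac72,\infty)$ and $u_0\in H^1_+$ almost surely. On the given stochastic basis, \eqref{Ito} has a unique adapted solution with paths in $C([0,T];H^1_+)\cap L^2(0,T;H^3(\TT))$ and initial value $u_0$. Every weak martingale solution with this initial value has such paths.
\end{thm}

The threshold $\frac72$ is the classical one for the deterministic equation \cite{BBD,BP}, where it was recently lowered to $\frac{87}{38}$ \cite{HJ}. Two questions are not settled here. We do not prove an energy estimate for $n<2$, and for $n\ge3$ we do not treat initial values that vanish on a set of positive measure.

\subsection{Strategy of the proof}
For $n<6$ we increase the degeneracy of the mobility near $0$, as in \cite{BF,S}, so that the approximate solutions are strictly positive. For $1<n<6$ the estimates then follow from known ideas. We use \eqref{formalS} as in \cite{DGGS}, and for $n\ge2$ we bound the energy production by an $\alpha$-entropy dissipation as in \cite{S,AS}.

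For $n\ge6$ we exploit that the large production in \eqref{formalE} goes into modes that relax quickly. The energy of the modes with relaxation time above $\tau$ is measured by a Moreau--Yosida approximation $\cE_\tau$ in the metric of the gradient flow, a standard object in that theory \cite{AGS}. We show that the noise increases $\cE_\tau$ at a rate of at most $C/\tau$, while surface tension decreases it at a rate comparable to $X_\tau/\tau$, where $X_\tau$ is the discarded energy. The proof requires $X_\tau$ not to be too large, because the metric depends on $u$. A penalized soft maximum over dyadic $\tau$ selects a scale at which $X_\tau$ is large enough to beat the noise and small enough for the estimate to apply.

For $n\le1$ we use that two parts of the film with different heights are transported at different speeds. This mechanism underlies the regularization results of \cite{GS} for stochastic conservation laws. The closest precursor of our estimate is due to Fehrman \cite{Fe}, who deduces from an $H^{-1}$ bound that the logarithm of a solution to the Dean--Kawasaki equation is integrable. To pass to the limit in the correction term we need uniform integrability, and the fourth-order operator has to be controlled as well. We therefore use a nonlinear two-point functional for each height $h$ and integrate over $h$, as in the proof of Gehring's lemma \cite{Ge}.

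\subsection{Notation}
Integrals without domain are spatial integrals over $\TT$, and $\|\cdot\|_p$ is the norm of $L^p(\TT)$. We write $\EE_0$ and $\PP_0$ for conditioning on $\mathfrak F_0$. Unless indicated by a subscript, the constants $c,C>0$ and those in $\lesssim$ depend only on $n$, $\sigma$, $T$ and the exponents $\alpha,b,p$. They do not depend on the regularization parameter $\eps$ or on the initial value.

\section{Organization of the manuscript}
Section \ref{sec_approx} introduces the approximate equations and the functionals. In Section \ref{sec_main} we derive the estimates and prove both theorems. The local theory of the approximate equations is deferred to Section \ref{sec_omitted}. Appendix \ref{app_A} contains the proofs of the two central inequalities, Lemmas \ref{lem_MY} and \ref{lem_two}. Appendix \ref{app_B} contains the It\^o expansion of the energy.

\section{Approximate mobilities and functionals}\label{sec_approx}

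Throughout, either $n<6$ and $\eps\in(0,1]$, or $n\ge\frac72$ and $\eps=0$. Suppressing $\eps$ in the notation, we set
\[
F(r)=r^3(r+\eps)^{\frac n2-3},\qquad m=F^2.
\]
Thus $F=F_0$ if $\eps=0$. Uniformly in $\eps$,
\begin{equation}\label{F_bounds}
F\le r^{n/2},\qquad F\gtrsim r^{n/2}\ \text{ for }r\ge\tfrac\eps2,\qquad F'\eqsim F/r,\qquad|F^{(j)}|\lesssim F/r^j\ \text{ for }j\le3.
\end{equation}
The approximate equation is
\begin{equation}\label{approx}
\begin{gathered}
du=\partial_xJ_*\,dt+\sum_k\partial_xJ_k\,d\beta^{(k)},\\
J_k=\sigma_kF(u),\qquad J_*=-m(u)u_{xxx}+\frac12\sum_k\sigma_kF'(u)\partial_xJ_k.
\end{gathered}
\end{equation}

We choose an exponent $b$, a weight $g$ and a shifted height $z$ as follows:
\[
\begin{array}{llll}
n\ge2:&b\in[0,1)\cup\{-\frac12\},&g(r)=r^b,&z=u,\\[2pt]
1<n<2:&b=\frac12,&g(r)=r^b,&z=u,\\[2pt]
n\le1:&b=\frac{n-1}3,&g(r)=r^{1/2}(r+\eps)^{b-1/2},&z=u+\eps.
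\end{array}
\]
Let $G''=g/m$ and $G(1)=G'(1)=0$. For positive $u$ we write $M=\int u$ for the mass and define
\begin{gather*}
\cE=\frac12\int u_x^2,\qquad\cD=\int m(u)u_{xxx}^2,\qquad\cP=\int m(u)(1+u^{-4}u_x^4),\\
\cS=\int G(u),\qquad\cI=\int g(u)(u_{xx}^2+u^{-2}u_x^4).
\end{gather*}
In all cases,
\begin{equation}\label{z_bounds}
\int z^{b-2}u_x^4\le\cI,\qquad F'(u)^2\lesssim z^{n-2},\qquad|m^{(j)}(u)|\lesssim z^{n-j}\quad(j\le2).
\end{equation}
Estimating the derivatives of $z^{(5+b)/4}$ and $u^{3/2}$ in $L^1$ by H\"older's inequality gives
\begin{equation}\label{GN}
\|z\|_\infty^{5+b}\lesssim\|z\|_1^{5+b}+\|z\|_1^3\,\cI,\qquad\|z\|_\infty^{2+b}\lesssim\|z\|_1^{2+b}+\cI,\qquad\|u\|_\infty^3\lesssim M^3+M\cE.
\end{equation}
The second inequality follows from the first since $\|z\|_1\le\|z\|_\infty$.

For $n\ge6$ and $\tau>0$ we define the Moreau--Yosida approximation of the energy and the discarded energy by
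\begin{equation}\label{def_MY}
\cE_\tau(u)=\min_{w\in H^2(\TT)}\Bigl\{\frac12\int(u_x-w_{xx})^2+\frac1{2\tau}\int u^{-n}w^2\Bigr\},\qquad X_\tau=\cE-\cE_\tau.
\end{equation}
For $n\le1$, $h>0$ and a constant $\Lambda\ge1$ we extend $u$ periodically and define the two-point functional
\begin{equation}\label{def_V}
V_h(u)=\int_0^1\int_x^\infty\exp\Bigl(-\int_x^y\Bigl(\Lambda+\frac{u(s)}h\Bigr)ds\Bigr)dy\,dx\in[0,1].
\end{equation}

We call $\Psi\in C^2(H^1_+)$ \emph{regular} if there is a continuous map $\Psi^\sharp\colon H^1_+\to L^2(\TT)$ with $D\Psi(u)[J_x]=\int\Psi^\sharp(u)J$ for all $J\in H^2(\TT)$. The entropy is regular with $\cS^\sharp=-G''(u)u_x$, and we will see in Appendix \ref{app_A} that $\cE_\tau$ and $V_h$ are regular. For the energy we put $\cE^\sharp=u_{xxx}$. For these functionals and $u\in H^1_+\cap H^3(\TT)$ let
\[
\cL\Psi=\int\Psi^\sharp J_*+\frac12\sum_kD^2\Psi[\partial_xJ_k,\partial_xJ_k],\qquad\cQ\Psi=\sum_k\Bigl(\int\Psi^\sharp J_k\Bigr)^2.
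\]

\section{Construction of solutions}\label{sec_main}

\subsection{Positive local solutions}
The following lemma is proved in Section \ref{sec_omitted}.

\begin{lemma}[Local existence]\label{lem_local}
For each $\mathfrak F_0$-measurable initial value in $H^1_+$ there are a stopping time $\zeta>0$ and a solution $u$ to \eqref{approx} with paths in $C([0,\zeta);H^1_+)\cap L^2_{\rm loc}([0,\zeta);H^3(\TT))$. It extends every other such solution and conserves mass. Almost surely on $\{\zeta\le T\}$,
\begin{equation}\label{blowup}
\sup_{t<\zeta}\bigl(\cE+\|1/u\|_\infty\bigr)+\int_0^\zeta\cD\,dt=\infty.
\end{equation}
If $\Psi$ is regular or $\Psi=\cE$, then $\Psi(u(t))-\Psi(u(0))-\int_0^t\cL\Psi\,ds$ is a continuous local martingale on $[0,\zeta)$ with quadratic variation $\int_0^t\cQ\Psi\,ds$.
\end{lemma}

In what follows, $u$ is this solution and $\zeta_T=\zeta\wedge T$. Expectations of It\^o expansions are taken along a localizing sequence, which is then removed by Fatou's lemma.

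\subsection{Entropy and energy estimates}

\begin{lemma}[Entropy estimate]\label{lem_entropy}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $n\ge2$, $p\ge1$ and $Y=1+M+\cS$. Then
\[
\EE_0\Bigl[\sup_{t<\zeta_T}Y^p+\Bigl(\int_0^{\zeta_T}\cI\,dt\Bigr)^p\Bigr]\lesssim Y(0)^p,
\]
where the term with $\cI$ is omitted if $b=-\frac12$.
\item Let $n<2$. Then $\sup_{t<\zeta_T}\cS+\int_0^{\zeta_T}\cI\,dt<\infty$ almost surely, and for every $\eta\in(0,1)$
\[
\EE_0\int_0^{\zeta_T}\cI\,dt\lesssim_\eta1+M+\cS(u(0))+\mathbf 1_{\{n\le1\}}\EE_0\int_0^{\zeta_T}\!\!\int z^{n-1-\eta}\,dt.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I'=gF'/F$ and $K'=g/F$ with $I(1)=K(1)=0$. Since $\partial_xJ_k-\sigma_kF'(u)u_x=\sigma_k'F(u)$, we have
\begin{align*}
\cL\cS&=\int g(u)u_xu_{xxx}+\frac12\sum_k\int G''(u)\sigma_k'F(u)\,\partial_xJ_k\\
&=\int g(u)u_xu_{xxx}+\frac12\sum_k\int(\sigma_k')^2g(u)-\frac14\int q_{xx}I(u),
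\end{align*}
and $\cQ\cS=\sum_k(\int\sigma_k'K(u))^2$. Put $\ell=ug'(u)/g(u)$ and $y=u_x^2/u$. Integrating by parts and adding $0=-\frac\lambda3\int(g(u)u_x^3/u)_x$, we get for every $\lambda\in\RR$
\[
-\int g(u)u_xu_{xxx}=\int g(u)\Bigl(u_{xx}^2+(\ell-\lambda)u_{xx}y+\tfrac\lambda3(1-\ell)y^2\Bigr).
\]
For $\lambda=1$ the quadratic form is positive definite if $\ell\in(-\frac13,1)$. Unless $b=-\frac12$, the values of $\ell$ lie in a compact subset of this interval that does not depend on $\eps$. For $\ell=b=-\frac12$ the choice $\lambda=\frac12$ gives a square. Hence
\begin{equation}\label{LS}
\cL\cS\le-c\,\cI+C\int(g+|I|)(u),\qquad\cQ\cS\lesssim\Bigl(\int|K(u)|\Bigr)^2,
\end{equation}
where $c$ is replaced by $0$ if $b=-\frac12$.

(i) For $r\le\frac12$ we have $F(r)\le r$, so that by \eqref{F_bounds}
\[
|g'|+|I'|+|K'|\lesssim\frac{rg(r)}{m(r)}\lesssim\int_r^{2r}\frac gm\,ds\le-G'(r).
\]
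For $r\ge\frac12$ the left-hand side is bounded. Thus $g+|I|+|K|\lesssim1+r+G$, and \eqref{LS} becomes $\cL\cS\le-c\cI+CY$ and $\cQ\cS\lesssim Y^2$. The Burkholder--Davis--Gundy and Gronwall inequalities give the claim for $p\ge2$, and Jensen's inequality gives it for $p<2$.

(ii) If $n>1$, then $g+|I|\lesssim1+r$. If $n\le1$, we split the integral defining $I$ at $\eps$ and find
\[
g+|I|\lesssim_\eta1+r+(r+\eps)^{b-\eta}\lesssim1+r+(r+\eps)^{n-1-\eta}.
\]
Taking expectations gives the asserted bound. Since $\eps>0$, the last integral in the bound for $\cL\cS$ is at most $C_\eps(1+M)$. Therefore $\cS+c\int_0^t\cI\,ds+C_\eps(1+M)(T-t)$ is a non-negative local supermartingale on $[0,\zeta_T)$, and hence almost surely bounded.
\end{proof}

\begin{lemma}[Energy inequality]\label{lem_energy}
We have $\cL\cE\le-\cD+C\cP$ and $\cQ\cE\lesssim\cD$.
\end{lemma}

This is proved in Appendix \ref{app_B}. By the Burkholder--Davis--Gundy and Young inequalities it implies, for $p\ge1$ and every stopping time $\varrho\le\zeta_T$,
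\begin{equation}\label{E_mom}
\EE_0\Bigl[\sup_{t<\varrho}\cE^p+\Bigl(\int_0^\varrho\cD\,dt\Bigr)^p\Bigr]\lesssim1+\cE(u(0))^p+\EE_0\Bigl(\int_0^\varrho\cP\,dt\Bigr)^p.
\end{equation}
For $n\ge2$ and $0\le b\le n-2$, \eqref{GN} yields
\begin{equation}\label{P_bound}
\cP\lesssim\|u\|_\infty^{n-2-b}(\cI+M^{2+b}).
\end{equation}

\begin{prop}[Global solutions for $n<6$]\label{prop_mid}
If $n<6$, then $\zeta>T$ almost surely. Suppose in addition that $n\ge2$, $\eps>0$, $u(0)=u_0+\eps$, and that $\alpha$ and $\Theta$ are as in Theorem \ref{thm_main}\,\textup{(a)}. Then, with $b=\alpha+n-1$ and for all $p\ge1$,
\begin{equation}\label{uniform}
\EE_0\Bigl[\sup_{t\le T}(\cE+\cS)^p+\Bigl(\int_0^T(\cD+\cI)\,dt\Bigr)^p\Bigr]\lesssim\Theta^{\nu p},
\end{equation}
where $\nu=\nu(n,\alpha)$, and $\nu=1$ if $\alpha=-1$.
\end{prop}

\begin{proof}
We first show that $\sup_{t<\zeta_T}\cE+\int_0^{\zeta_T}\cD\,dt$ is almost surely finite. If $n<2$, then $m(r)r^{-4}\lesssim_\eps g(r)r^{-2}$ and $n\le2+b$. Hence $\cP\lesssim_\eps1+M^3+\cI$ by \eqref{GN}, so that $\int_0^{\zeta_T}\cP\,dt<\infty$ by Lemma \ref{lem_entropy}. It remains to apply \eqref{E_mom} up to the times at which $\int_0^t\cP\,ds$ reaches a given level.

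If $n\ge2$, take any $b\in[0,1)$ with $n-5<b\le n-2$, and let $\vartheta=(n-2-b)/3\in[0,1)$. By \eqref{P_bound} and \eqref{GN},
\[
\int_0^\varrho\cP\,dt\lesssim\Bigl(M^3+M\sup_{t<\varrho}\cE\Bigr)^\vartheta\Bigl(\int_0^{\zeta_T}\cI\,dt+M^{2+b}\Bigr).
\]
We stop when $\cE$ reaches a given level and absorb the supremum in \eqref{E_mom} by Young's inequality. Lemma \ref{lem_entropy}\,(i) then gives
\begin{equation}\label{E_poly}
\EE_0\Bigl[\sup_{t<\zeta_T}\cE^p+\Bigl(\int_0^{\zeta_T}\cD\,dt\Bigr)^p\Bigr]\lesssim\bigl(\cE(u(0))+M^n+Y(0)\bigr)^{\nu p},
\end{equation}
with $\nu=\nu(n,b)$, and $\nu=1$ if $\vartheta=0$.

Next, $r^{-2}\lesssim_\eps1+G(r)$ if $\eps>0$. The same is true for $\eps=0$ if we choose $b=-\frac12$, because then $n\ge\frac72$. So $\int u^{-2}$ is bounded on $[0,\zeta_T)$ by Lemma \ref{lem_entropy}. As $\max u\ge M$ and $\int|(\log u)_x|\le(2\cE\int u^{-2})^{1/2}$, also $\|1/u\|_\infty$ is bounded. Now \eqref{blowup} shows $\zeta>T$.

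For \eqref{uniform}, let $b_0=\alpha+n-1$. In \eqref{E_poly} we take $b=b_0$ if $b_0>n-5$, and any $b\in(n-5,1)$ otherwise. In particular $\vartheta=0$ if $\alpha=-1$. For both exponents $b_0\le b\le n-2$, \eqref{F_bounds} gives $G\lesssim G_\alpha$ on $[\eps,1]$ and $G(r)\lesssim r$ on $[1,\infty)$. Since $G_\alpha$ decreases on $(0,1]$, we obtain $Y(0)\lesssim\Theta$ for both. The claim follows from \eqref{E_poly} and Lemma \ref{lem_entropy}\,(i).
\end{proof}

\subsection{The range $n\ge6$}
Here $\eps=0$, and we take $b=0$ unless stated otherwise. We write $\cL_\theta=\cL+\frac\theta2\cQ$, so that $e^{\theta\Psi}$ has drift $\theta e^{\theta\Psi}\cL_\theta\Psi$. The next lemma is proved in Appendix \ref{app_MY}.

\begin{lemma}[Moreau--Yosida estimate]\label{lem_MY}
Let $n\ge6$. The functionals $\cE_\tau$ are regular. There are $\theta,\delta_0>0$ and $C_0\ge2$, depending only on $n$ and $\sigma$, such that the following holds for all $u\in H^1_+\cap H^3(\TT)$ and $\tau\in(0,1]$.
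\begin{enumerate}[label=\textup{(\roman*)}]
\item $X_\tau$ is non-decreasing in $\tau$, $X_{2\tau}\le2X_\tau$ and $0\le X_\tau\le\frac\tau2\cD$.
\item If $X_\tau\max_\TT\bigl[u^{-2}\min\{1,(\tau u^n)^{1/4}\}\bigr]\le\delta_0^2$, then $\tau\cL_\theta\cE_\tau\le C_0-\frac12X_\tau$.
\item If $R\ge2$, $\cE\le R$ and $R^{-1}\le u\le R$, then $\tau\cL_\theta\cE_\tau\le R^{C_0}(1+\cI)$ and $\cL_\theta\cE\le R^{C_0}-\frac14\cD$.
\end{enumerate}
\end{lemma}

\begin{prop}[Global solutions for $n\ge6$]\label{prop_large}
If $n\ge6$, then $\zeta>T$ almost surely. If $\alpha$ and $\Theta$ are as in Theorem \ref{thm_main}\,\textup{(a)} and $\Theta<\infty$, then $u_0\in H^1_+$, and the solution with $u(0)=u_0$ satisfies \eqref{uniform}.
\end{prop}

\begin{proof}
\emph{Step 1: A Lyapunov functional.} Let $R$ be sufficiently large, depending only on $n$ and $\sigma$. Put $K=(\log R)^2$ and $\tau_j=2^{-j}R^{-3/2}$. Let $N\lesssim\log R$ be the first index with $\tau_NR^{C_0}\le\frac12$. Define
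\[
\Psi_j=\cE_{\tau_j}-jK\quad(0\le j\le N),\qquad\Psi_{N+1}=\cE-(N+1)K,\qquad Z=e^{\theta R/2}+\sum_{j=0}^{N+1}e^{\theta\Psi_j}.
\]
We claim that on $\mathcal O=\{u:\cE<R,\ R^{-2/3}<u<R\}$ the drift of $Z$ satisfies
\begin{equation}\label{LZ}
\theta\sum_{j=0}^{N+1}e^{\theta\Psi_j}\cL_\theta\Psi_j\le CR^{1/2}(1+\cI)Z.
\end{equation}
By Lemma \ref{lem_MY}\,(iii), the indices with $e^{\theta\Psi_j}\le e^{-\theta K/2}Z$ contribute at most
\[
4\theta(N+2)e^{-\theta K/2}R^{2C_0}(1+\cI)Z\le(1+\cI)Z.
\]
Every other index $j$ satisfies
\begin{equation}\label{active}
\Psi_j>\tfrac R2-\tfrac K2\qquad\text{and}\qquad\Psi_j>\Psi_i-\tfrac K2\quad\text{for all }i.
\end{equation}

Suppose first that $j=N+1$. Taking $i=N$ gives $X_{\tau_N}>K/2$. Thus $\cD\ge K/\tau_N\ge4R^{C_0}$ by part (i) of the lemma, and $\cL_\theta\Psi_j\le0$ by part (iii).

Suppose now that $j\le N$. Taking $i=N+1$ gives $X_{\tau_j}\le(N+2)K\lesssim(\log R)^3$. Since $n\ge6$,
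\[
u^{-2}\min\{1,(\tau_ju^n)^{1/4}\}\le
\begin{cases}
\tau_0^{1/4}u^{-1/2}\le R^{-1/24},&u\le1,\\
u^{-2}(\tau_0u^n)^{1/n}\le R^{-3/(2n)},&u\ge1.
\end{cases}
\]
Hence part (ii) applies. If $j\ge1$, then \eqref{active} with $i=j-1$ and part (i) give
\[
X_{\tau_j}\ge X_{\tau_{j-1}}-X_{\tau_j}>K/2\ge2C_0,
\]
so that $\cL_\theta\Psi_j\le0$. If $j=0$, then $\cE\ge\Psi_0>R/4$, and $\cI\ge R$ by Poincar\'e's inequality. Therefore $\cL_\theta\Psi_0\le C_0R^{3/2}\le C_0R^{1/2}\cI$. This proves \eqref{LZ}.

\emph{Step 2: A tail bound for the energy.} We have $\int u^{2-n}\lesssim Y$. Estimating the derivative of $u^{(4-n)/2}$ in $L^1$ gives
\begin{equation}\label{lower}
\|1/u\|_\infty^{n-4}\lesssim Y(1+\cE).
\end{equation}
Let $\Xi=\cE(u(0))+\sup_{t<\zeta_T}Y+\int_0^{\zeta_T}(1+\cI)\,dt$. On $\{\Xi\le R^{1/4}\}$, and as long as $\cE\le R$, we have $cR^{-5/8}\le u\le M+\sqrt{2R}$ by \eqref{lower}. On this event, $u$ therefore starts in $\mathcal O$ and can leave it before $\zeta_T$ only by reaching $\cE=R$. At that time $Z\ge e^{\theta(R-(N+1)K)}$.

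By \eqref{LZ}, the process $Z\exp(-CR^{1/2}\int_0^t(1+\cI)\,ds)$, stopped on leaving $\mathcal O$, is a non-negative local supermartingale on $[0,\zeta_T)$. Its initial value is at most $(N+3)e^{\theta R/2}$ if $\cE(u(0))\le R^{1/4}$. The maximal inequality yields
\[
\PP_0\Bigl(\sup_{t<\zeta_T}\cE>R,\ \Xi\le R^{1/4}\Bigr)\le(N+3)e^{-\theta R/2+\theta(N+1)K+CR^{3/4}}\le e^{-\theta R/4}.
\]
Integrating over $R$ and using Lemma \ref{lem_entropy}\,(i), we obtain for all $p\ge1$
\[
\EE_0\sup_{t<\zeta_T}\cE^p\lesssim\EE_0\,\Xi^{4p}\lesssim\bigl(\cE(u(0))+Y(0)\bigr)^{4p}.
\]
Together with \eqref{P_bound}, \eqref{GN} and \eqref{E_mom}, this proves \eqref{E_poly} for some $\nu=\nu(n)$. By \eqref{lower} and \eqref{blowup} we conclude that $\zeta>T$.

\emph{Step 3: The initial value.} Since $\alpha+1<3-n\le-3$, we have $\int u_0^{-3}\lesssim\Theta$. Estimating the derivative of $(u_0+\eta)^{-1/2}$ in $L^1$ and letting $\eta\searrow0$ gives $\min u_0\gtrsim\Theta^{-2}$. Hence $Y(0)\lesssim\Theta^{2n}$. Now \eqref{uniform} follows from \eqref{E_poly} and from Lemma \ref{lem_entropy}\,(i) with $b=\alpha+n-1$.
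\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_wp}]
Existence and uniqueness follow from Lemma \ref{lem_local} and Propositions \ref{prop_mid} and \ref{prop_large} with $\eps=0$. Let $\tu$ be a weak martingale solution, and let $u$ be the positive solution on its stochastic basis with $u(0)=\tu(0)$. Being weakly continuous in $H^1$, the process $\tu$ is continuous in $C(\TT)$. Up to $\varrho_j=T\wedge\inf\{t:\min\tu(t)\le1/j\}$ it lies in $L^2_tH^3$, with drift in $L^2_tH^{-1}$ and noise coefficient in $L^2_t\ell^2(H^1)$. It is therefore continuous in $H^1$ on $[0,\varrho_j]$ by \cite[Theorem 4.2.5]{LR} and localization. By Lemma \ref{lem_local} it agrees with $u$ there. Since $u$ is bounded away from $0$ on $[0,T]$, almost surely $\varrho_j=T$ for large $j$.
\end{proof}

\subsection{The range $n\le1$}
Here we assume $q>0$. Let $\Pi_h(r)=\bigl(\int_r^hs^{n-2}\,ds\bigr)_+$. The next lemma is proved in Appendix \ref{app_two}.

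\begin{lemma}[Two-point estimate]\label{lem_two}
Let $n\le1$. The functionals $V_h$ are regular. There is $\Lambda=\Lambda(n,\sigma)\ge1$ such that for $u\in H^1_+\cap H^3(\TT)$ and $\eps\le h\le\min\{M,1/\Lambda\}$,
\[
h\cL V_h\le-c\int\Pi_h(z)+Ch^{n-1}\int\Bigl(1\wedge\frac hz\Bigr)^{1-\frac n2}+C_Mh^{n/8}\Bigl(1+\cI+\int z^{n-1}\Bigr).
\]
Here $c$ and $C$ depend only on $n$ and $\sigma$, and $C_M$ depends in addition on an upper bound for $M$.
\end{lemma}

\begin{prop}[Integrability of the correction term]\label{prop_small}
Let $n\le1$ and $u(0)=u_0+\eps$. There is $\gamma=\gamma(n,\sigma)>0$ such that, for every $L\ge1$ and uniformly in $\eps\in(0,1]$,
\[
\EE_0\int_0^T\Bigl(\cI+\int z^{n-1-\gamma}\Bigr)dt\le C_L\qquad\text{on }\Bigl\{\|u_0\|_{H^1}\le L,\ \int u_0\ge1/L\Bigr\}.
\]
\end{prop}

\begin{proof}
Let $\gamma\in(0,n/16]$ and $\mathcal N=\EE_0\int_0^T\int z^{n-1-\gamma}\,dt$, which is finite because $z\ge\eps$. For $r\ge\eps$ we have $G''(r)\lesssim r^{b-n}$, where $b-n>-2$. Hence $\cS(u(0))\le C_L$. Lemma \ref{lem_entropy}\,(ii) with $\eta=\gamma/2$ and H\"older's inequality give
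\begin{equation}\label{sublinear}
\EE_0\int_0^T\Bigl(1+\cI+\int z^{n-1}\Bigr)dt\le C_{\gamma,L}(1+\mathcal N^\vartheta),\qquad\vartheta=\frac{1-n+\gamma/2}{1-n+\gamma}<1.
\end{equation}
It remains to bound $\mathcal N$. We may assume $\eps<h_0:=\min\{1/L,1/\Lambda\}$. Since $0\le V_h\le1$, Lemma \ref{lem_two} gives for $h\in[\eps,h_0]$
\[
c\,\EE_0\int_0^T\!\!\int\Pi_h(z)\,dt\le Ch^{n-1}\EE_0\int_0^T\!\!\int\Bigl(1\wedge\frac hz\Bigr)^{1-\frac n2}dt+C_{\gamma,L}h^{n/8}(1+\mathcal N^\vartheta).
\]
For $h<\eps$ this is trivial, as $\Pi_h(z)=0$. We integrate against $h^{-1-\gamma}\,dh$ over $(0,h_0)$. For $r>0$,
\begin{gather*}
\int_0^{h_0}\Pi_h(r)\frac{dh}{h^{1+\gamma}}=\frac1\gamma\int_{r\wedge h_0}^{h_0}s^{n-2}(s^{-\gamma}-h_0^{-\gamma})\,ds\ge\frac{r^{n-1-\gamma}}{2\gamma(1-n+\gamma)}-C_{\gamma,L},\\
\int_0^\infty h^{n-2-\gamma}\Bigl(1\wedge\frac hr\Bigr)^{1-\frac n2}dh=\Bigl(\frac1{n/2-\gamma}+\frac1{1-n+\gamma}\Bigr)r^{n-1-\gamma}\le\frac{Cr^{n-1-\gamma}}{1-n+\gamma}.
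\end{gather*}
Consequently $\frac c{2\gamma}\mathcal N\le C\mathcal N+C_{\gamma,L}(1+\mathcal N^\vartheta)$, where $c$ and $C$ depend only on $n$ and $\sigma$. For small $\gamma$ this bounds $\mathcal N$.
\end{proof}

\subsection{The limit $\eps\searrow0$}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $n\ge6$ the theorem follows from Proposition \ref{prop_large}. Let $n<6$, and take $b=\alpha+n-1$ if $n\ge2$. Let $u_\eps$ solve \eqref{approx} on $[0,T]$ with initial value $u_0+\eps$. The random variables
\[
\Xi_\eps=M+\int_0^T\cI\,dt+\mathbf 1_{\{n\ge2\}}\sup_{t\le T}\cE+\mathbf 1_{\{n\le1\}}\int_0^T\!\!\int z^{n-1-\gamma}\,dt,
\]
evaluated along $u_\eps$, are bounded in probability. For $n\ge2$ this follows from \eqref{uniform}, and for $n\le1$ from Proposition \ref{prop_small}. For $1<n<2$ it follows from Lemma \ref{lem_entropy}\,(ii), where the initial entropy is again bounded because $b-n>-2$.

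\emph{Step 1: Bounds on the nonlinearities.} Set
\[
f_j=m^{(j-1)}(u_\eps)(\partial_xu_\eps)^j\quad(j=1,2,3),\qquad f_4=\int_1^{u_\eps}F'(s)^2\,ds,\qquad f_5=m'(u_\eps),\qquad f_6=m(u_\eps).
\]
Two integrations by parts give
\begin{equation}\label{ibp}
\int m(u_\eps)\,\partial_x^3u_\eps\,\vp_x=\int\bigl(\tfrac12f_3\vp_x+\tfrac32f_2\vp_{xx}+f_1\vp_{xxx}\bigr),
\end{equation}
and therefore
\begin{equation}\label{weak_eps}
\begin{split}
d\langle u_\eps,\vp\rangle={}&\int\bigl(\tfrac12f_3\vp_x+\tfrac32f_2\vp_{xx}+f_1\vp_{xxx}+\tfrac12f_4(q\vp_x)_x-\tfrac18f_5q_x\vp_x\bigr)\,dt\\
&-\sum_k\langle\sigma_kf_6^{1/2},\vp_x\rangle\,d\beta^{(k)}.
\end{split}
\end{equation}
We claim that for some $r>1$ all $f_j$ are bounded in $L^r([0,T]\times\TT)$ in terms of $\Xi_\eps$. By \eqref{z_bounds}, the function $\xi=z^{(b-2)/4}|\partial_xu_\eps|$ is bounded in $L^4$, and for $j\le3$
\begin{equation}\label{fj}
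|f_j|\lesssim\xi^jz^{a_j(4-j)/4},\qquad a_1=\tfrac{4n+2-b}3,\quad a_2=2n-b,\quad a_3=4n-2-3b.
\end{equation}
If $n\ge2$, the $a_j$ are positive and $z$ is bounded. If $n<2$, then $z$ is bounded in $L^{6+b}$ by \eqref{GN}. For $1<n<2$ we have $a_j\in(0,\frac92)$. For $n\le1$ we have $a_j\in(n-1,2]$, and $z^{n-1-\gamma}$ is bounded in $L^1$. In each case $z^{a_j}$ is bounded in $L^{r'}$ for some $r'>1$, and H\"older's inequality proves the claim for $j\le3$. For the remaining terms we use $f_5\lesssim z^{n-1}$, $f_6\le z^n$ and $|f_4|\lesssim1+z^n+\mathbf 1_{\{n\le1\}}z^{n-1-\gamma/2}$.

\emph{Step 2: Tightness.} By Step 1, the drift of $u_\eps$ is bounded in probability in $L^r(0,T;H^{-4})$, and its noise coefficient in $L^{2r}(0,T;\ell^2(H^{-1}))$. For $s<\frac12$, the $2r$-th moment of the $W^{s,2r}$ norm in time of a stochastic integral is bounded by that of the $L^{2r}$ norm of the integrand \cite[Lemma 2.1]{FlG}. We take $s>\frac1{2r}$ and stop when the latter norm becomes large. It follows that $u_\eps$ is bounded in probability in $C^\kappa([0,T];H^{-4})$ for some $\kappa>0$. It is also bounded in probability in $L^1(0,T;W^{1,4})$, by \eqref{GN} and $\|\partial_xu_\eps\|_4\le\cI^{1/4}\|z\|_\infty^{(2-b)/4}$. By the Arzel\`a--Ascoli theorem and Ehrling's lemma, the laws of $u_\eps$ are tight on the Polish space
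\[
\mathcal X=C([0,T];H^{-5}(\TT))\cap L^1(0,T;C(\TT)).
\]

By Skorokhod's theorem, along a sequence $\eps\searrow0$ there are copies $(\tu_\eps,\tilde\beta_\eps,\tilde\Xi_\eps)$ of $(u_\eps,\beta,\Xi_\eps)$ that converge almost surely in $\mathcal X\times C([0,T])^{\ZZ}\times\RR$ to some $(\tu,\tilde\beta,\tilde\Xi)$. By equality of laws, the copies satisfy \eqref{weak_eps} and the same bounds. The increments of $\tilde\beta$ after time $t$ are independent of $(\tu,\tilde\beta)|_{[0,t]}$, since this property is preserved in the limit. So the $\tilde\beta^{(k)}$ are independent Brownian motions for the augmented filtration generated by $(\tu,\tilde\beta)$. The process $\tu$ is non-negative, has constant mass and is continuous in $H^{-5}$. Hence it is vaguely continuous. Its initial law is that of $u_0$.

\emph{Step 3: Identification of the limit.} Fix a sample point at which the convergence holds, so that $\tilde\Xi_\eps$ is bounded. Along subsequences, $\tu_\eps(t)\to\tu(t)$ uniformly for almost every $t$. Fatou's lemma gives $\tu\in L^1(0,T;W^{1,4})$, and $\tu^{n-1-\gamma}\in L^1$ if $n\le1$. As the weights converge locally uniformly on $(0,\infty)$, weak lower semicontinuity on compact subsets of $\{\tu(t)>0\}$ and Fatou's lemma also give \eqref{main_diss}.

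For $\chi\in C_c^\infty(0,\infty)$, the functions $\chi(\tu_\eps)$ are bounded in $L^2(0,T;H^2)$ and converge in $L^2(0,T;L^2)$. They therefore converge in $L^2(0,T;H^1)$. Hence $\partial_x\tu_\eps\to\tu_x$ in measure on $\{\tu>0\}$, and there each $f_j$ converges in measure to the corresponding expression with $\eps=0$. If $n\le1$, then $\{\tu=0\}$ is a null set. If $n>1$, then $f_1,f_2,f_3\to0$ in measure on $\{\tu=0\}$ by \eqref{fj}, because $a_j>0$. On this set also $f_4\to P_0(0)$ and $f_5,f_6\to0$. By Step 1 and Vitali's theorem, all $f_j$ converge in $L^1([0,T]\times\TT)$.

In particular, the stochastic integrands in \eqref{weak_eps} converge almost surely in $L^2(0,T;\ell^2)$. If integrands converge in this sense and the Brownian motions converge uniformly, the stochastic integrals converge in probability in $L^2(0,T)$ \cite[Lemma 2.1]{DGT}. We obtain the identity in Definition \ref{def_vweak}\,(iii) for almost every $t$, and for all $t$ by continuity. This proves (b).

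\emph{Step 4: The case $n\ge2$.} Now $\tu_\eps$ is bounded in $L^\infty(0,T;H^1)$ at almost every sample point. Thus it converges uniformly on $[0,T]\times\TT$, and $\tu$ is weakly continuous in $H^1$. We have $G\ge G_\alpha$ by \eqref{F_bounds}. Lower semicontinuity as in Step 3 and Fatou's lemma turn \eqref{uniform} into \eqref{main_est}, including the existence of $\tu_{xxx}$ on $\{\tu>0\}$. Since $G_\alpha(0)=\infty$, the solution is positive almost everywhere.

Finally, let $\chi$ be smooth with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For almost every $t$, identity \eqref{ibp} holds for $\tu(t)$ with $m(r)$ replaced by $\chi(r/\eta)r^n$. The $j$-th derivative of this function is $O(r^{n-j})$ uniformly in $\eta$. Dominated convergence as $\eta\searrow0$ shows that the fourth-order terms in Definitions \ref{def_weak} and \ref{def_vweak} agree. The correction terms agree because $P_0(\tu)\in H^1(\TT)$. So $\tu$ is a weak martingale solution, which proves (a).
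\end{proof}

\section{Proofs omitted in the previous section}\label{sec_omitted}

We use the following special case of \cite[Theorem 3.3]{AV}, for the Gelfand triple $H^3\subset H^1\subset H^{-1}$ with $[H^{-1},H^3]_{3/4}=H^2$. Consider
\[
du+A_0(u)u\,dt=\Phi(u)\,dt+\sum_kB_k(u)\,d\beta^{(k)}.
\]
Suppose that, uniformly for $u,v$ in bounded subsets of $H^1$, the map $A_0$ is Lipschitz from $H^1$ to the bounded operators $H^3\to H^{-1}$, that $\langle A_0(u)w,w\rangle\ge c\|w\|_{H^3}^2-C\|w\|_{H^1}^2$ for $w\in H^3$, and that
\[
\|\Phi(u)-\Phi(v)\|_{H^{-1}}+\|B(u)-B(v)\|_{\ell^2(H^1)}\le C(1+\|u\|_{H^2}+\|v\|_{H^2})\|u-v\|_{H^2}.
\]
Then each $\mathfrak F_0$-measurable initial value in $H^1$ has a unique maximal solution in $C([0,\zeta);H^1)\cap L^2_{\rm loc}([0,\zeta);H^3)$. Almost surely on $\{\zeta<\infty\}$, it satisfies $\sup_{t<\zeta}\|u\|_{H^1}+\|u\|_{L^2(0,\zeta;H^3)}=\infty$.

\begin{proof}[Proof of Lemma \ref{lem_local}]
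We truncate the coefficients, as in \cite{AS}. Let $F_j\in C^\infty(\RR)$ satisfy $\inf F_j>0$ and $F_j=F$ on $[1/j,\infty)$. Equation \eqref{approx} with $F_j$ in place of $F$ has the above form with $A_0(u)w=\partial_x(F_j^2(u)w_{xxx})$. This operator is locally Lipschitz in $u\in H^1\subset L^\infty$. It is coercive because
\[
\langle A_0(u)w,w\rangle=\int F_j^2(u)(w_{xxx}^2-w_{xxx}w_x).
\]
The correction term is locally Lipschitz from $H^1$ to $H^{-1}$. The bound on $B_k(u)=\partial_x(\sigma_kF_j(u))$ follows from \eqref{noise}, the algebra property of $H^2$ and the bound $\|F_j'(u)\|_{H^2}\le C_j(1+\|u\|_{H^2})$ on bounded subsets of $H^1$.

Let $(u_j,\zeta_j)$ be the maximal solutions and $\varrho_j=\zeta_j\wedge\inf\{t<\zeta_j:\min u_j(t)\le1/j\}$. By uniqueness, $\varrho_j$ is non-decreasing and the $u_j$ are consistent. They define a solution $u$ up to $\zeta=\sup_j\varrho_j$. Any positive solution agrees with $u_j$ until its minimum reaches $1/j$, and hence is a restriction of $u$. Mass is conserved because \eqref{approx} has divergence form. If $\zeta\le T$ and the left-hand side of \eqref{blowup} is finite, then $\zeta=\varrho_j=\zeta_j$ for large $j$, and $u_j$ is bounded in $L^\infty_tH^1\cap L^2_tH^3$. This event has probability zero.

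For It\^o's formula, let $\pi_N$ be the convolution with the Fej\'er kernel. Then $\pi_Nu$ is a finite-dimensional It\^o process with values in $H^1_+$, to which the classical formula applies. On compact subintervals of $[0,\zeta)$ we have $\pi_Nu\to u$ in $C_tH^1\cap L^2_tH^3$, $\pi_NJ_*\to J_*$ in $L^2_tL^2$, and $(\pi_NJ_k)_k\to(J_k)_k$ in $L^2_t\ell^2(H^2)$. Hence $\Psi^\sharp(\pi_Nu)\to\Psi^\sharp(u)$ in $L^2_tL^2$, and $D\Psi(\pi_Nu)$ and $D^2\Psi(\pi_Nu)$ converge uniformly in time. All terms pass to the limit.
\end{proof}

\appendix

\section{Technical estimates on the functionals}\label{app_A}

\subsection{Proof of Lemma \ref{lem_MY}}\label{app_MY}
We write $a(r)=r^{-n}$, $X=X_\tau$ and $\|\cdot\|=\|\cdot\|_2$. Let $w$ be the minimizer in \eqref{def_MY} and $v=u-w_x$. The Euler--Lagrange equation is $(\partial_x^4+a(u)/\tau)w=u_{xxx}$, that is,
\begin{equation}\label{EL}
\tau v_{xxx}=a(u)w.
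\end{equation}
The operator $\partial_x^4+a(u)/\tau\colon H^2\to H^{-2}$ is invertible and depends smoothly on $(u,\tau)\in H^1_+\times(0,\infty)$. So $w\in H^2$ and $\cE_\tau$ depend smoothly on $(u,\tau)$ as well. We have $v\in H^4$, and $w\in H^4$ if $u\in H^3$. Testing the equation with $w$ gives
\begin{equation}\label{X_formula}
2X=\int w_{xx}^2+\frac1\tau\int a(u)w^2=\int wu_{xxx}.
\end{equation}
By \eqref{EL}, $\int a(u)w=0$. Hence $w$ has a zero, and $\|w\|_{H^2}^2\lesssim X$.

\medskip
\noindent\emph{Step 1: Proof of (i).} By \eqref{X_formula} and the Cauchy--Schwarz inequality, $2X\le(2X)^{1/2}(\tau\cD)^{1/2}$. Moreover,
\[
X_\tau=\max_{\tilde w\in H^2}\Bigl\{\int u_x\tilde w_{xx}-\frac12\int\tilde w_{xx}^2-\frac1{2\tau}\int a(u)\tilde w^2\Bigr\}.
\]
This is non-decreasing in $\tau$. Inserting half of the maximizer for $2\tau$ gives $X_\tau\ge\frac12X_{2\tau}$.

\medskip
\noindent\emph{Step 2: The generator, and proof of (iii).} By minimality of $w$, we may differentiate \eqref{def_MY} in $u$ with $w$ fixed. Using \eqref{EL}, we find that $\cE_\tau$ is regular with
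\[
\cE_\tau^\sharp=\frac{a(u)}\tau(w-W),\qquad W=\frac{(a'(u)w^2)_x}{2a(u)}=c_n\frac{w^2u_x}{u^2}-n\frac{ww_x}u,\qquad c_n=\frac{n(n+1)}2.
\]
The competitor $w+tJ$ shows that $\cE_\tau(u+tJ_x)\le\frac12\int v_x^2+\frac1{2\tau}\int a(u+tJ_x)(w+tJ)^2$, with equality at $t=0$. Hence
\[
\tau D^2\cE_\tau[J_x,J_x]\le\int\bigl(a(u)J^2+2a'(u)wJJ_x+\tfrac12a''(u)w^2J_x^2\bigr).
\]
Put $y=(|w|+|w_x|+|wu_x|/u)/u$. Then $|W|\lesssim|w|y$, and $|\partial_xJ_k|\lesssim\|\sigma_k\|_{C^1}u^{n/2}(1+|u_x|/u)$. In every term of $\cL\cE_\tau$ the powers $u^{\pm n}$ cancel. With \eqref{X_formula} we obtain
\begin{equation}\label{L_MY}
\begin{gathered}
\tau\cL\cE_\tau\le-2X+\int Wu_{xxx}+C\int(1+y)^2,\\
\tau\cQ\cE_\tau\lesssim\frac1\tau\Bigl(\int a(u)^{1/2}|w|(1+y)\Bigr)^2\lesssim X\int(1+y)^2.
\end{gathered}
\end{equation}

Under the assumptions of (iii) we have $X\le R$. Thus $\|y\|\le R^C$ and $|W_x|\le R^C(1+|u_{xx}|+u_x^2+|w_{xx}|)$. Since $\int Wu_{xxx}=-\int W_xu_{xx}$, the first bound in (iii) follows for $\theta\le1$. By the Gagliardo--Nirenberg inequality, $\|u_x\|_4^4\lesssim\|u_x\|^{7/2}\|u_{xxx}\|^{1/2}$, so that $\cP\le R^C(1+\cD^{1/4})$. For small $\theta$, Lemma \ref{lem_energy} gives the second bound.

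\medskip
\noindent\emph{Step 3: Hardy inequalities for the minimizer.} Let $\delta^2\le\delta_0^2\le1$ denote the left-hand side of the hypothesis in (ii). We may assume $X>0$. For the moment suppose that
\begin{equation}\label{boot}
|w_x|\le u/2\quad\text{on }\TT,
\end{equation}
so that $v\eqsim u$. Put
\[
\kappa=1+(\tau v^n)^{-1/4},\qquad\mu_1=v_x/v,\qquad\mu_2=v_{xx}/v.
\]
Then $\partial_x\mu_1=\mu_2-\mu_1^2$ and $\partial_x\mu_2=v_{xxx}/v-\mu_1\mu_2$. Moreover,
\begin{equation}\label{kappa}
|\kappa_x|\lesssim\kappa|\mu_1|,\qquad X\lesssim\delta^2\kappa v^2,\qquad|v_{xxx}|\lesssim\kappa^4|w|,\qquad\|\kappa^2w\|^2+\tau\int v^nv_{xxx}^2\lesssim X.
\end{equation}

We first prove the one-sided bound
\begin{equation}\label{onesided}
\mu_2\le C\kappa^2.
\end{equation}
Let $v_2=v_{xx}(x_0)>0$ and $v_0=v(x_0)$. After a reflection we may assume $v_x(x_0)\ge0$. Since $\int v_{xx}=0$, there is a first point $x_1\in(x_0,x_0+1)$ with $v_{xx}(x_1)=v_2/2$. On $[x_0,x_1]$ we have $v\ge v_0+v_2(x-x_0)^2/4$. Therefore
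\[
\frac{v_2^2}4\le\int v^nv_{xxx}^2\cdot\int_0^\infty\Bigl(v_0+\frac{v_2s^2}4\Bigr)^{-n}ds\lesssim\frac X\tau v_0^{\frac12-n}v_2^{-\frac12}.
\]
At $x_0$ this says $\mu_2^{5/2}\lesssim Xv^{-2}\kappa^4\lesssim\kappa^5$, which is \eqref{onesided}.

Next we claim that
\begin{gather}
\|\kappa w_x\|+\|\mu_1w_x\|+\|\mu_1^2w\|+\|\kappa\mu_1w\|+\|\mu_2w\|\lesssim X^{1/2},\label{hardy}\\
|w_x|+\kappa|w|+|\mu_1w|\lesssim\delta v.\label{small}
\end{gather}
Integration by parts, \eqref{kappa} and \eqref{onesided} give
\begin{align*}
\|\mu_1w_x\|^2&=\int\mu_2w_x^2+2\int\mu_1w_xw_{xx}\lesssim\|\kappa w_x\|^2+X^{1/2}\|\mu_1w_x\|,\\
\|\kappa w_x\|^2&=-\int\kappa^2ww_{xx}-\int(\kappa^2)_xww_x\lesssim X+X^{1/2}\|\mu_1w_x\|,\\
\|\mu_1^2w\|^2&=\int\mu_2\mu_1^2w^2+\frac23\int\mu_1^3ww_x\lesssim\|\mu_1^2w\|\bigl(X^{1/2}+\|\mu_1w_x\|\bigr).
\end{align*}
Together with $\kappa|\mu_1|\le\kappa^2+\mu_1^2$, this bounds the first four terms in \eqref{hardy}. Every $f\in H^1$ with a zero satisfies
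\begin{equation}\label{agmon}
\max\kappa f^2\le\int|(\kappa f^2)_x|\lesssim\|\kappa f\|\bigl(\|f_x\|+\|\mu_1f\|\bigr).
\end{equation}
For $f=w_x$ and $f=\kappa w$ the right-hand side is $O(X)$, so that $f^2\lesssim X/\kappa\lesssim\delta^2v^2$. Furthermore,
\[
\|\mu_2w\|^2=2\int\mu_2\mu_1^2w^2-2\int\mu_2\mu_1ww_x-\int\frac{\mu_1w^2v_{xxx}}v\lesssim X^{1/2}\|\mu_2w\|+\delta\|\kappa\mu_1w\|\,\|\kappa^2w\|,
\]
which completes \eqref{hardy}. Now \eqref{agmon} with $f=\mu_1w$ completes \eqref{small}.

It remains to justify \eqref{boot}. For small $\delta_0$, \eqref{small} improves \eqref{boot} to $|w_x|\le u/4$. The hypothesis of (ii) remains true if $\tau$ is decreased. Also, $w$ is continuous in $\tau$ with values in $H^2$, and it tends to $0$ as $\tau\searrow0$ by (i). So \eqref{boot} follows by continuity in $\tau$.

\medskip
\noindent\emph{Step 4: The variation of the metric.} We show that
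\begin{equation}\label{err}
\int Wu_{xxx}=\int Wv_{xxx}-\int W_xw_{xxx}\le C\delta X.
\end{equation}
Put $\eta=w/v$, $s=\eta w_{xx}/v$ and $\phi=\eta w_{xxx}$. By \eqref{small}, the functions $\kappa\eta$, $\mu_1\eta$, $\eta_x$, $w_x/v$ and $v(\eta/v)_x$ are all $O(\delta)$. Since $u_x=v_x+w_{xx}$ and $\kappa\ge1$, we get with \eqref{kappa}
\begin{equation}\label{y_bound}
y\lesssim\delta+|s|,\qquad\|s\|\lesssim\delta X^{1/2}\max\frac1{\kappa v}\lesssim\delta^2.
\end{equation}
Consequently,
\[
\int|Wv_{xxx}|\lesssim\int\kappa^4w^2(\delta+|s|)\lesssim\delta X+\delta^2\int\kappa^2|ww_{xx}|\lesssim\delta X.
\]
Also $\|sw_{xx}\|^2=-\int w_x\bigl((\eta/v)^2w_{xx}^3\bigr)_x\lesssim\|sw_{xx}\|(\delta\|\phi\|+\delta^2\|w_{xx}\|)$, and hence
\begin{equation}\label{s_bound}
\|sw_{xx}\|\lesssim\delta(\|\phi\|+X^{1/2}).
\end{equation}
We compute
\[
W_x=c_n\frac{w^2u_{xx}}{u^2}+(2c_n+n)\frac{ww_xu_x}{u^2}-2c_n\frac{w^2u_x^2}{u^3}-n\frac{ww_{xx}}u-n\frac{w_x^2}u.
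\]
Inserting $u=v+w_x$ gives
\[
-W_xw_{xxx}=-c_n\frac{v^2}{u^2}\phi^2+(f+nw_{xx}+r)\phi+n\frac{w_x^2w_{xxx}}u,
\]
where $f=-c_n\mu_2w-(2c_n+n)\mu_1w_x+2c_n\mu_1^2w$, and the remainder satisfies
\[
|r|\lesssim\delta\bigl(|w_{xx}|+|\mu_2w|+|\mu_1w_x|+|\mu_1^2w|\bigr)+|sw_{xx}|.
\]
By \eqref{hardy} and \eqref{s_bound}, $\int|r\phi|\lesssim\delta(X+\|\phi\|^2)$. In the other terms we integrate by parts once more:
\begin{gather*}
\int w_{xx}\phi=-\frac12\int\eta_xw_{xx}^2,\qquad\int\frac{w_x^2w_{xxx}}u=\int\Bigl(\frac{w_x^2(v_x+w_{xx})}{u^2}-\frac{2w_xw_{xx}}u\Bigr)w_{xx},\\
\int f\phi=-\int(\eta_xf+\eta f_x)w_{xx}.
\end{gather*}
The function $\eta f_x$ is a linear combination of
\[
\eta^2v_{xxx},\quad\frac{w_x}v\mu_2w,\quad(\mu_1\eta)\mu_2w,\quad(\mu_1\eta)w_{xx},\quad(\mu_1\eta)\mu_1w_x,\quad(\mu_1\eta)\mu_1^2w.
\]
By \eqref{kappa}, \eqref{hardy} and \eqref{small}, each of these has $L^2$ norm $O(\delta X^{1/2})$. So all three integrals are $O(\delta X)$. Altogether,
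\[
-\int W_xw_{xxx}\le-\frac{c_n}4\|\phi\|^2+C\delta(X+\|\phi\|^2),
\]
which proves \eqref{err} for small $\delta_0$.

Inserting \eqref{err} and \eqref{y_bound} in \eqref{L_MY}, and decreasing $\delta_0$ once more, we get $\tau\cL\cE_\tau\le C-X$ and $\tau\cQ\cE_\tau\lesssim X$. For small $\theta$ this is (ii).\qed

\subsection{Proof of Lemma \ref{lem_two}}\label{app_two}
Until $\Lambda$ is fixed in Step 2, the constants do not depend on it. Put $\rho=\Lambda+u/h$ and $e(x,y)=\exp(-\int_x^y\rho)$ for $x<y$, and let
\[
A(y)=\int_{-\infty}^ye(x,y)\,dx,\qquad B(x)=\int_x^\infty e(x,y)\,dy.
\]
We write $\iint$ for the integral over $\{0<x<1,\ y>x\}$. By periodicity it equals the integral over $\{0<y<1,\ x<y\}$. We abbreviate $[f]=f(y)-f(x)$. Note that $0\le A,B\le1$ and $\rho\ge\max\{1,z/h\}$, and that
\begin{equation}\label{AB}
A_x=1-\rho A,\quad B_x=\rho B-1,\quad\int_x^\infty e\,\rho(y)\,dy=1,\quad\int_x^\infty(y-x)e\,\rho(y)\,dy=B(x).
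\end{equation}
The last two identities have mirror images for $A$. Since $h\le M$,
\begin{equation}\label{alpha}
1-\Lambda B(x)=\int_x^\infty e\,\frac{u(y)}h\,dy\ge e^{-\Lambda}(1-e^{-M/h})\ge\tfrac12e^{-\Lambda},
\end{equation}
and likewise for $A$. Thus $\eta=2-\Lambda(A+B)$ satisfies $\eta\ge e^{-\Lambda}$ and $|B-A|\le\eta/\Lambda$. By Young's inequality, $\rho(y)^{n/2}\le\rho(x)\rho(y)(\rho(x)^{n/2-2}+\rho(y)^{n/2-2})$. Integrating this and its mirror image against $e$, we get from \eqref{AB}
\begin{equation}\label{R_bound}
h^{n-1}\int(A+B)\rho^{n/2}\le4h^{n-1}\int\rho^{\frac n2-1}\le4\mathcal R,\qquad\mathcal R:=h^{n-1}\int\Bigl(1\wedge\frac hz\Bigr)^{1-\frac n2}.
\end{equation}

\medskip
\noindent\emph{Step 1: The generator.} Replacing $u$ by $u+tJ_x$ multiplies $e$ by $\exp(-t[J]/h)$. The functional $V_h$ is smooth on $H^1_+$, and hence regular with
\[
V_h^\sharp=\frac{B-A}h,\qquad D^2V_h[J_x,J_x]=\frac1{h^2}\iint e\,[J]^2.
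\]
Let $P(r)=\int_h^rF'(s)^2\,ds$. Then $J_*=-m(u)u_{xxx}+\frac12q\,\partial_xP(u)+\frac18q_xm'(u)$. By \eqref{AB} and \eqref{alpha}, we have $\int(B-A)_xf=h^{-1}\iint e\,[f][u]$ for every continuous periodic $f$. Hence
\begin{equation}\label{LV}
\begin{split}
2h\cL V_h={}&\frac1h\iint e\Bigl(\sum_k[J_k]^2-[qP(u)][u]\Bigr)+\int(B-A)q_x\bigl(\tfrac14m'(u)-P(u)\bigr)\\
&-2\int(B-A)m(u)u_{xxx}=:T_1+T_2+T_3.
\end{split}
\end{equation}

\medskip
\noindent\emph{Step 2: The noise terms.} From \eqref{F_bounds} and $n\le1$ we get
\begin{equation}\label{P_props}
r|P(r)|\lesssim h^n\ \text{ for }r\le h,\qquad P(r)\lesssim h^{n-1}(r/h)^{n/2}\ \text{ for }r\ge h,\qquad P_-(u)\gtrsim\Pi_h(z),
\end{equation}
where $P_-$ is the negative part of $P$. The symmetric function
\[
\Gamma(r,s)=(P(s)-P(r))(s-r)-(F(s)-F(r))^2
\]
is non-negative by the Cauchy--Schwarz inequality. Let $r\le h$ and $s>0$. Then $P(s)(s-r)\ge-sP_-(s)$ and $(F(s)-F(r))^2\le h^n(1+s/h)$. So \eqref{P_props} gives
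\[
\Gamma(r,s)\ge sP_-(r)-Ch^n(1+s/h).
\]
We apply this once with $r=u(x)$ and once with $r=u(y)$. By \eqref{AB} and \eqref{alpha},
\begin{equation}\label{gain}
\frac1h\iint e\,\Gamma(u(x),u(y))\ge\frac12\int\eta P_-(u)-Ch^{n-1}|\{u\le h\}|\ge\frac12\int\eta P_-(u)-C\mathcal R.
\end{equation}

Now fix $x<y$. Let $r\le s$ be the two values $u(x),u(y)$, and let $q_r,q_s$ be the values of $q$ at the corresponding points. Set $q_*=q_r$ if $s\le h$. If $s>h$, set $q_*=q_s$ if $r\ge h$, and $q_*=q_r\wedge q_s$ if $r<h$. In these three cases, the difference $[qP(u)][u]-q_*[P(u)][u]$ equals $(q_s-q_r)P(s)(s-r)$, equals $(q_s-q_r)P(r)(s-r)$, or is non-negative. Since $x\mapsto(\sigma_k(x))_k\in\ell^2$ is bounded and Lipschitz, we also have $\sum_k[J_k]^2\le q_*[F(u)]^2+C(y-x)s^n$. With \eqref{P_props} we obtain
\[
\sum_k[J_k]^2-[qP(u)][u]\le-(\min q)\,\Gamma(u(x),u(y))+Ch^n(y-x)\bigl(\rho(x)^{n/2}\rho(y)+\rho(x)\rho(y)^{n/2}\bigr).
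\]
By \eqref{gain}, \eqref{AB} and \eqref{R_bound}, this implies
\[
T_1\le-\frac{\min q}2\int\eta P_-(u)+C\mathcal R.
\]
Next, $m'(u)\lesssim z^{n-1}\le h^{n-1}+\Pi_h(z)$. Thus $m'(u)+|P(u)|\lesssim P_-(u)+h^{n-1}\rho^{n/2}$ by \eqref{P_props}, and
\[
T_2\le\frac C\Lambda\int\eta P_-(u)+C\mathcal R.
\]
We fix $\Lambda$ such that $C/\Lambda\le\frac14\min q$. Then $T_1+T_2\le-c\int\Pi_h(z)+C\mathcal R$.

\medskip
\noindent\emph{Step 3: The thin-film term.} We have
\[
\tfrac12T_3=\int(B-A)_xm(u)u_{xx}+\int(B-A)m'(u)u_xu_{xx},
\]
and $m(u)+zm'(u)\lesssim z^{n-b/2}g(u)^{1/2}$. Let $f=h\rho=u+\Lambda h$, so that $z\le f\le u+1$. Let $a=A+B+1/\rho$. Then $a\le3$, and $\int fa=3h$ by \eqref{AB}.

Differentiating \eqref{AB} gives $hA_{xx}=-fA_x-u_xA$. Put $s=2n-b>0$. We multiply by $f^{s-1}A_x$, integrate by parts and use $hA_x=h-fA$ to find
\[
\int f^sA_x^2=\int f^{s-1}u_xA_x\Bigl(\frac{s-1}2\Bigl(\frac1\rho-A\Bigr)-A\Bigr).
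\]
Note that $2s-2-b=4n-2-3b=3n-1$. Two applications of the Cauchy--Schwarz inequality and \eqref{z_bounds} give
\[
\int f^sA_x^2\lesssim\int f^{s-2}u_x^2a^2\lesssim\cI^{1/2}\Bigl(\int f^{3n-1}a\Bigr)^{1/2}.
\]
By reflection the same holds for $B$. H\"older's inequality now yields
\begin{align*}
|T_3|&\lesssim\cI^{1/2}\Bigl(\int f^s(A_x^2+B_x^2)\Bigr)^{1/2}+\cI^{3/4}\Bigl(\int z^{3n-1}a^4\Bigr)^{1/4}\\
&\lesssim\cI^{3/4}\Bigl(\int(f^{3n-1}+z^{3n-1})a\Bigr)^{1/4}.
\end{align*}
Let $\psi\in\{z,f\}$. Where $\psi\le h^{1/4}$, we have $\psi^{3n-1}\le h^{n/2}z^{n-1}$. Elsewhere $\psi^{3n-1}\le f(h^{-1/2}+f)$, because $3n-2\in(-2,1]$. Since $\|f\|_\infty\le C_M(1+\cI)$ by \eqref{GN}, we get
\[
\int\psi^{3n-1}a\le3h^{n/2}\int z^{n-1}+C_Mh^{1/2}(1+\cI).
\]
Therefore $|T_3|\le C_Mh^{n/8}(1+\cI+\int z^{n-1})$. Together with Step 2 and \eqref{LV}, this proves the lemma.\qed

\section{It\^o expansion of the energy functional}\label{app_B}

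The cancellation below was found in \cite{DGGG}, see also \cite[Appendix B]{S}. We include a short derivation of the bound that we need.

\begin{proof}[Proof of Lemma \ref{lem_energy}]
The bound on $\cQ\cE$ is the Cauchy--Schwarz inequality. Fix $k$ and write $\sigma=\sigma_k$, $J=J_k$ and $\psi=\sigma F'(u)$. Omitting the argument $u$, we have $J_{xx}=\psi u_{xx}+r$ with $r=\sigma''F+2\sigma'F'u_x+\sigma F''u_x^2$. The contribution of this mode to $2(\cL\cE+\cD)$ is
\[
\int\bigl(J_{xx}^2-u_{xx}(\psi J_x)_x\bigr)=\int r^2+\int u_{xx}(\psi r-\psi_xJ_x),
\]
and
\[
\psi r-\psi_xJ_x=(\sigma\sigma''-(\sigma')^2)FF'+\sigma\sigma'((F')^2-FF'')u_x.
\]
The function $\sigma\sigma''-(\sigma')^2$ is constant. After an integration by parts the contribution equals
\[
\int r^2-(\sigma\sigma''-(\sigma')^2)\int(FF')'u_x^2-\frac12\int u_x^2\,\partial_x\bigl(\sigma\sigma'((F')^2-FF'')\bigr).
\]
By \eqref{F_bounds}, this is at most $C\lambda_k^2(1+k^4)\cP$. Summing over $k$ and using \eqref{noise} finishes the proof.
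\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A.~Agresti and M.~Sauerbrey, \emph{Well-posedness of the stochastic thin-film equation with an interface potential}, arXiv:2403.12652.

\bibitem{AV} A.~Agresti and M.~Veraar, \emph{The critical variational setting for stochastic evolution equations}, Probab. Theory Related Fields \textbf{188} (2024), 957--1015.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BBD} E.~Beretta, M.~Bertsch and R.~Dal Passo, \emph{Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation}, Arch. Ration. Mech. Anal. \textbf{129} (1995), 175--200.

\bibitem{B} F.~Bernis, \emph{Finite speed of propagation and continuity of the interface for thin viscous flows}, Adv. Differential Equations \textbf{1} (1996), 337--368.

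\bibitem{BF} F.~Bernis and A.~Friedman, \emph{Higher order nonlinear degenerate parabolic equations}, J. Differential Equations \textbf{83} (1990), 179--206.

\bibitem{BP} A.~L.~Bertozzi and M.~Pugh, \emph{The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions}, Comm. Pure Appl. Math. \textbf{49} (1996), 85--123.

\bibitem{DGGG} K.~Dareiotis, B.~Gess, M.~V.~Gnann and G.~Gr\"un, \emph{Non-negative martingale solutions to the stochastic thin-film equation with nonlinear gradient noise}, Arch. Ration. Mech. Anal. \textbf{242} (2021), 179--234.

\bibitem{DGGS} K.~Dareiotis, B.~Gess, M.~V.~Gnann and M.~Sauerbrey, \emph{Solutions to the stochastic thin-film equation for initial values with non-full support}, arXiv:2305.06017.

\bibitem{DMS} B.~Davidovitch, E.~Moro and H.~A.~Stone, \emph{Spreading of viscous fluid drops on a solid substrate assisted by thermal fluctuations}, Phys. Rev. Lett. \textbf{95} (2005), 244505.

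\bibitem{DGT} A.~Debussche, N.~Glatt-Holtz and R.~Temam, \emph{Local martingale and pathwise solutions for an abstract fluids model}, Phys. D \textbf{240} (2011), 1123--1144.

\bibitem{Fe} B.~Fehrman, \emph{Stochastic PDEs with correlated, non-stationary Stratonovich noise of Dean--Kawasaki type}, arXiv:2504.18370.

\bibitem{FG} J.~Fischer and G.~Gr\"un, \emph{Existence of positive solutions to stochastic thin-film equations}, SIAM J. Math. Anal. \textbf{50} (2018), 411--455.

\bibitem{FlG} F.~Flandoli and D.~Gatarek, \emph{Martingale and stationary solutions for stochastic Navier--Stokes equations}, Probab. Theory Related Fields \textbf{102} (1995), 367--391.

\bibitem{Ge} F.~W.~Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{GG} B.~Gess and M.~V.~Gnann, \emph{The stochastic thin-film equation: existence of nonnegative martingale solutions}, Stochastic Process. Appl. \textbf{130} (2020), 7260--7302.

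\bibitem{GS} B.~Gess and P.~E.~Souganidis, \emph{Long-time behavior, invariant measures, and regularizing effects for stochastic scalar conservation laws}, Comm. Pure Appl. Math. \textbf{70} (2017), 1562--1597.

\bibitem{GK} G.~Gr\"un and L.~Klein, \emph{Existence of nonnegative energy-dissipating solutions to a class of stochastic thin-film equations under weak slippage}, Parts I and II, arXiv:2406.08449 and arXiv:2406.08427.

\bibitem{GMR} G.~Gr\"un, K.~Mecke and M.~Rauscher, \emph{Thin-film flow influenced by thermal noise}, J. Stat. Phys. \textbf{122} (2006), 1261--1291.

\bibitem{HJ} B.~Hilder and J.~Jansen, \emph{Positivity of solutions to the thin-film equation for $n\ge\frac{87}{38}$}, arXiv:2612.22845.

\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic partial differential equations: an introduction}, Springer, 2015.

\bibitem{S} M.~Sauerbrey, \emph{Solutions to the stochastic thin-film equation for the range of mobility exponents $n\in(2,3)$}, arXiv:2310.02765.

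\end{thebibliography}

\end{document}
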